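\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theom}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Nl}{\mathcal{N}}
\newcommand{\Ng}{\mathbf{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sym}{\operatorname{Sym}}
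\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Traceless tensors and Weyl modules]{Traceless tensors and Weyl modules:\\ Twisted currents in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study graded Weyl modules for Lie algebras of equivariant polynomial maps from $\C^d$ to a classical Lie algebra. The modules are supported at the origin, where the group action is not free. If the fixed subspace of the natural representation is large enough, we show that they are obtained from untwisted Weyl modules of type $A$ by tensoring with a module of traceless tensors. This gives a product formula for the characters of the global Weyl modules of highest weight $n\omega_1$, for all $n$, any number of variables and any finite group. In orthogonal type and in a stable range, we prove that the twisted local Weyl modules have the dimensions of the untwisted ones if and only if the group is generated by reflections.
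\end{abstract}

\maketitle

\section{Introduction}
Weyl modules were introduced in \cite{CP01} as the largest finite--dimensional highest weight modules of a loop algebra. For the current algebra $\lie g\otimes\C[t]$ of a simple Lie algebra $\lie g$ they are well understood. A graded local Weyl module is a level one Demazure module or is filtered by such modules, and this determines its character (\cite{CL06}, \cite{FoL07}, \cite{Na12}).

The theory has been extended in two directions. The first is to let a finite group $\Gamma$ act on $\lie g$ and on the variables. Where the action is free, local Weyl modules are restrictions of untwisted ones (\cite{CFS08}, \cite{FKKS12}). The origin of the line, which is a fixed point, was treated by Fourier and Kus \cite{FK13}. Using Demazure modules, they proved that the dimension there is still the untwisted one. They left open a family of weights in type $A_{2l}^{(2)}$, which was settled in \cite{FM17}; see also \cite{CIK15}.

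The second direction is to allow several variables. Feigin and Loktev \cite{FL04} showed that for $\lie{sl}_N$ the global Weyl module of weight $n\omega_1$ is a symmetric power, and that the local one is Schur--Weyl dual to a ring of diagonal coinvariants. In two variables Haiman's theorem \cite{Ha02} then gives its dimension. For more on type $A$ we refer to \cite{Ku04}, \cite{Lo08}, \cite{GHL09}, \cite{KM26}. The fundamental Weyl modules of the classical types were computed in \cite{CFK10}.

In this paper we take both steps at once. Let $V$ carry a non--degenerate symmetric ($\eps=1$) or alternating ($\eps=-1$) form. Let $\Gamma\subset GL_d(\C)$ be a finite group acting on $V$ by isometries, and let $\sigma\in GL_d(\C)$ be an involution, possibly trivial, commuting with $\Gamma$. Put
$$R=\C[t_1,\dots,t_d],\qquad A=R^\Gamma,\qquad E=(V\otimes R)^\Gamma,\qquad A^{\pm}=\{a\in A\mid \sigma a=\pm a\}.$$
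To these data we attach a Lie algebra $\LL$. For $\sigma=1$ it is $(\lie{so}(V)\otimes R)^\Gamma$ or $(\lie{sp}(V)\otimes R)^\Gamma$, and a non--trivial $\sigma$ gives the twisted algebras of type $A$. We consider highest weights that are partitions $\lambda$ with $k$ parts, and we assume
\begin{equation}\tag{$*_k$}
\dim V^\Gamma\ \geq\ 4k+2^d\rho\,k(k+1).
\end{equation}
Here $\rho$ is the rank of $A$ over a $\sigma$--fixed polynomial subring, so we can take $\rho=1$ if $\sigma=1$ and $\Gamma$ is generated by reflections. The condition does not restrict the size of the parts of $\lambda$.

Let $\T_n\subseteq E^{\otimes n}$ be the space of tensors all of whose $A$--valued contractions vanish, and let $\Lambda_n=A^{\otimes n}\rtimes S_n$.

\begin{theom}
Assume $(*_k)$ and let $n=|\lambda|$. The global and the graded local Weyl module of $\LL$ are
$$\WW(\lambda)\cong \T_n\otimes_{\Lambda_n}\Ng_\lambda,\qquad W(\lambda)\cong \T_n\otimes_{\Lambda_n}\Nl_\lambda ,$$
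where $\Ng_\lambda$ and $\Nl_\lambda$ are the Schur--Weyl duals of the global and the local Weyl module of $\lie{gl}_N\otimes A$, $N\gg0$.
\end{theom}

For the multiples of the first fundamental weight we obtain a closed formula.

\begin{theom}
Assume $(*_1)$. For $g$ in the connected isometry group of $V^\Gamma$ we have
$$\sum_{n\geq0}\ch\WW(n\omega_1)(g,q)\,z^n=\prod_{s\geq0}\frac{(1-z^2q^s)^{\dim A^\eps[s]}}{\det\bigl(1-zq^sg\mid E[s]\bigr)} .$$
\end{theom}

Finally we determine for which groups the equality of dimensions found in \cite{FK13} persists in several variables, in a stable range.

\begin{theom}
Let $\sigma=1$. If $\Gamma$ is generated by reflections, $(*_k)$ holds and $\dim V^\Gamma\geq2|\lambda|$, then $W(\lambda)$ has the dimension of the untwisted local Weyl module in $d$ variables. Conversely, if $\eps=1$, $(*_2)$ holds and the dimensions agree for $\omega_1$ and $\omega_2$, then $\Gamma$ is generated by reflections.
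\end{theom}

We do not use Demazure modules. Instead we realise dual Weyl modules as functions on a space of formal maps. In one variable this idea is due to \cite{BF14}, \cite{Ka18}, \cite{FM20}. The passage to symmetric groups follows \cite{FL04}, and the decomposition into traceless tensors goes back to Brauer and Weyl. For $d=1$, the reduction of characters to type $A$ in large rank corresponds to the $X=K$ theorem (\cite{SZ06}, \cite{LOS12}). The threshold $2^d$ is familiar from the Tsen--Lang theorem and from iterated jet schemes \cite{Mu14}.

These results fall short of a closed formula for the dimension of all local Weyl modules in several variables. They express that dimension through the type $A$ modules $\Nl_\lambda$, which we do not compute. They also say nothing about exceptional types, spin weights or ranks below $(*_k)$.

In Section~\ref{s2} we introduce the Lie algebras and in Section~\ref{s3} the modules. The first two theorems are proved in Section~\ref{s4} and the third in Section~\ref{s5}. Section~\ref{s6}, which is independent of Sections~\ref{s4} and \ref{s5}, contains the commutative algebra that they use.

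\section{The twisted current algebras}\label{s2}
\subsection{Notation and basic results}
We keep the notation of the introduction and write $\bar a=\sigma a$. The degree $s$ part of a graded space $M$ is $M[s]$, and $M^\vee$ is the graded dual. Let $\m\subset A$ be the augmentation ideal.

Choose a homogeneous system of parameters $\theta_1,\dots,\theta_d$ of $A^+$. Since $A$ is Cohen--Macaulay, it is free over $\C[\theta_1,\dots,\theta_d]$. We fix a homogeneous basis $b_1,\dots,b_\rho$ with $b_1=1$ and $\bar b_r=\pm b_r$.

On $V\otimes R$ define $h(u\otimes a,v\otimes b)=(u,v)\,a\bar b$. This form is $\C$--bilinear, it satisfies $h(y,x)=\eps\,\overline{h(x,y)}$, and on $E$ it takes values in $A$. The object of this paper is the graded Lie algebra
$$\LL=\{X\in(\lie{gl}(V)\otimes R)^\Gamma\mid h(Xx,y)+h(x,Xy)=0\ \text{ for all }x,y\in V\otimes R\}.$$
It acts on $E$. The form is non--degenerate on $V_0=V^\Gamma$. We denote by $S$ the connected isometry group of $V_0$ and by $\lie s\subseteq\LL[0]$ its Lie algebra.

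For $d=1$ we recover the twisted current algebras of the classical series:
$$\begin{tabular}{|c|c|c|c|c|}
\hline
type & $\dim V$ & $\eps$ & $\Gamma$ & $\sigma$\\
\hline\hline
$A^{(2)}_{2l}$ & $2l+1$ & $1$ & $1$ & $-1$\\
$A^{(2)}_{2l-1}$ & $2l$ & $-1$ & $1$ & $-1$\\
$D^{(2)}_{l+1}$ & $2l+2$ & $1$ & $\{\pm1\}$, acting on $V$ by a reflection & $1$\\
\hline
\end{tabular}$$
In the first two rows $\LL$ has the additional central summand $A^-\id_V$.

\subsection{A parabolic decomposition}\label{par}
Fix $k\geq1$ such that $(*_k)$ holds. Choose mutually orthogonal hyperbolic pairs $e_i,f_i\in V_0$, $1\le i\le 2k$, with $(e_i,f_i)=1$. Put
$$U=\langle e_1,\dots,e_k\rangle,\quad U'=\langle f_1,\dots,f_k\rangle,\quad V'=(U\oplus U')^\perp,\quad E'=(V'\otimes R)^\Gamma .$$
The eigenvalues of $\operatorname{ad}(\id_U-\id_{U'})$ give a decomposition
$$\LL=\lie u^-\oplus\bigl(\lie{gl}_k(A)\oplus\LL'\bigr)\oplus\lie u^+,\qquad \lie u^\pm=\lie u_{\pm1}\oplus\lie u_{\pm2},$$
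where $\LL'$ is the algebra attached to $V'$ and $\lie{gl}_k(A)$ acts naturally on $U\otimes A$. The map $X\mapsto(Xe_1,\dots,Xe_k)$ identifies $\lie u_{-1}$ with $(E')^k$. It identifies $\lie u_{-2}$ with the space of $Z\in(U'\otimes A)^k$ such that
\begin{equation}\label{u2}
h(Z_a,e_b)+h(e_a,Z_b)=0\qquad(1\le a,b\le k).
\end{equation}
Let $\lie{gl}_k=\lie n^-\oplus\lie t\oplus\lie n^+$ be the triangular decomposition. Then $\LL=\lie a\oplus\lie t\oplus\lie q$, with the subalgebras
$$\lie a=\lie u^-\oplus\lie n^-(A)\oplus(\lie t\otimes\m),\qquad \lie q=\lie n^+(A)\oplus\LL'\oplus\lie u^+ .$$

\section{Traceless tensors and Weyl modules}\label{s3}
\subsection{Definition of Weyl modules}
Let $\lambda$ be a partition of $n$ with $k$ parts, viewed as a weight of $\lie t$. Thus $n\omega_1=(n)$ and $\omega_k=(1^k)$.

\begin{defn}
Let $\MM(\lambda)$ be the $\LL$--module generated by a vector $w$ with the relations
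$$\lie q\,w=0,\qquad xw=\lambda(x)w\quad(x\in\lie t).$$
The \emph{global Weyl module} $\WW(\lambda)$ is the largest quotient of $\MM(\lambda)$ on which $\lie s$ acts locally finitely. The \emph{graded local Weyl module} is $W(\lambda)=\WW(\lambda)/U(\LL)(\lie t\otimes\m)w$.
\end{defn}

As usual, $\WW(\lambda)$ is obtained by imposing $f_\alpha^{\lambda(\alpha^\vee)+1}w=0$ for the simple roots $\alpha$ of $\lie s$, so it is graded. By the PBW theorem $\MM(\lambda)\cong U(\lie a)$. Its components of fixed degree and $\lie t$--weight are finite--dimensional, and we form $\MM(\lambda)^\vee$ with respect to this bigrading.

\begin{rem}
For the untwisted algebras and those in the table these are the modules of \cite{CFK10} and \cite{FK13}. Indeed, under their relations $w$ generates an integrable module of highest weight zero for $[\LL',\LL']$. That algebra is generated by its root vectors, so it acts trivially. In type $A^{(2)}$ the remaining part of the relation $\LL'w=0$ only prescribes the action of the centre.
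\end{rem}

\subsection{Definition of traceless tensors}
For $i<j$ let $h_{ij}:E^{\otimes n}\to A\otimes E^{\otimes(n-2)}$ be the map that applies $h$ to the factors $i$ and $j$. Unmarked tensor products are over $\C$. We set
$$\T_n=\bigcap_{i<j}\ker h_{ij}\subseteq E^{\otimes n}.$$
This space carries commuting actions of $\LL$ and $\Lambda_n=A^{\otimes n}\rtimes S_n$. For two $\Lambda_n$--modules we write $M\otimes_{\Lambda_n}M'=(M\otimes_{A^{\otimes n}}M')_{S_n}$.

The Lie algebra $\lie{gl}_k(A)$ acts from the right on the space $A^k$ of row vectors. Hence it acts on $P=(A^k)^{\otimes n}$, commuting with $\Lambda_n$. We define two $\Lambda_n$--modules as weight spaces of coinvariants:
$$\Ng_\lambda=\bigl(P/P\lie n^+(A)\bigr)_\lambda,\qquad \Nl_\lambda=\bigl(P/P(\lie n^+(A)+\lie t\otimes\m)\bigr)_\lambda .$$
They depend only on $A$ and $\lambda$. For instance $\Nl_{(n)}$ is the quotient of $A^{\otimes n}$ by the ideal generated by the power sums of elements of $\m$, which is the coinvariant algebra of \cite{FL04}.

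\subsection{Isotropic frames}
Let $\PP=\Sym((E^k)^\vee)$. This is the polynomial ring in the Taylor coefficients of a $k$--tuple $F=(F_1,\dots,F_k)$ of elements of the completion of $E$. It is graded by the degree in $t$ and by the polynomial degree; the latter is indicated by a subscript. We call the coefficients of the series $h(F_a,F_b)$ the \emph{isotropy equations}. Let $Q\subset\PP_2$ be their span and put
$$\Sb=\PP/(Q).$$
The algebras $\LL$ and $\lie{gl}_k(A)$ act on $\Sb$ by commuting derivations, through $F\mapsto XF$ and $F\mapsto Fx$. Let $C\subset\PP$ be the polynomial ring in the constant terms of the $e_i$--components of the $F_a$, for $i\le2k$ and $a\le k$.

\begin{prop}\label{free}
Assume $(*_k)$.
\begin{enumerate}
\item $\PP$ is a free module over $\Sym(Q)$.
\item $\Sb$ is a free module over $C$.
\end{enumerate}
\end{prop}

The proof is given in Section~\ref{s6}.

\section{Connection between Weyl modules and traceless tensors}\label{s4}
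\subsection{Dual Weyl modules as spaces of functions}
Let $g(F)$ be the $k\times k$ matrix formed by the $U$--components of $F_1,\dots,F_k$. Let $\delta\in C$ be the product of the leading principal minors of the constant term of $g(F)$. We denote by $\mathcal F_\lambda\subset\Sb[\delta^{-1}]$ the $\LL$--module of those elements that are invariant under the right action of $\lie n^+(A)$ and homogeneous of degree $\lambda_a$ in $F_a$.

\begin{lem}\label{dual}
We have $\mathcal F_\lambda\cong\MM(\lambda)^\vee$ as $\LL$--modules. The annihilator of $U(\LL)(\lie t\otimes\m)w$ corresponds to the invariants of the right action of $\lie t\otimes\m$.
\end{lem}

\begin{proof}
Let $F^0=(e_1,\dots,e_k)$ and let $u\mapsto u^*$ be the antipode of $U(\LL)$. We have $XF^0=0$ for $X\in\LL'\oplus\lie u^+$, and $xF^0=F^0x$ for $x\in\lie{gl}_k(A)$. Therefore
$$\langle\phi,uw\rangle=(u^*\phi)(F^0)$$
is a well--defined invariant pairing between $\mathcal F_\lambda$ and $\MM(\lambda)$.

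To see that it is perfect, let $F$ be a point of $\Sb[\delta^{-1}]$ with values in an arbitrary commutative $\C$--algebra. The matrix $g=g(F)$ is invertible, and $Fg^{-1}=(e_a+Y_a+Z_a)_a$ with $Y_a$ and $Z_a$ in the completions of $E'$ and $U'\otimes A$. The isotropy equations read
$$h(Z_a,e_b)+h(e_a,Z_b)+h(Y_a,Y_b)=0 .$$
Let $X_1$ be the element of the completion of $\lie u_{-1}$ with $X_1e_a=Y_a$. The tuple $\exp(X_1)F^0$ is isotropic and has the same $Y$, so its difference with $Fg^{-1}$ satisfies \eqref{u2}. Hence $Fg^{-1}=\exp(X)F^0$ for a unique $X$ in the completion of $\lie u^-$. The leading principal minors of $g$ are units, so $g$ has a unique Gauss decomposition. It follows that $F$ can be written uniquely as
$$F=\alpha F^0\,\tau\,\nu .$$
Here $\alpha$ lies in the pro--unipotent group $\mathcal A$ of $\lie a$, $\tau$ is a constant invertible diagonal matrix, and $\nu$ is upper unitriangular over the completion of $A$. Conversely, each such product is a point of $\Sb[\delta^{-1}]$.

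Thus $\phi\mapsto(\alpha\mapsto\phi(\alpha F^0))$ is an isomorphism $\mathcal F_\lambda\to\C[\mathcal A]$. Our pairing becomes the usual one between $\C[\mathcal A]$ and $U(\lie a)$, which is perfect on each bigraded component.

For $x\in\lie t\otimes\m$ the right derivative $\phi x$ lies in $\mathcal F_\lambda$, and $\langle\phi x,uw\rangle=\langle\phi,uxw\rangle$. This proves the second statement.
\end{proof}

\begin{lem}\label{poles}
The map $\Sb\to\Sb[\delta^{-1}]$ is injective, and its image is the set of $\lie s$--finite vectors.
\end{lem}

\begin{proof}
Injectivity follows from Proposition~\ref{free}(2), and $\Sb$ is a rational $S$--module. Let $L\subset\Sb[\delta^{-1}]$ be a finite--dimensional $\lie s$--submodule and consider the ideal
$$\lie d=\{s\in\Sb\mid sL\subset\Sb\}.$$
It contains $\delta^p$ for some $p$. It is stable under $\lie s$, because $(Xs)\phi=X(s\phi)-sX\phi$, and hence it is stable under $S$. We apply the element of $S$ which exchanges $(e_i,f_i)$ and $(e_{k+i},f_{k+i})$ for all $i\le k$. This gives $\delta'^p\in\lie d$, where $\delta'\in C$ is a non--zero polynomial having no variable in common with $\delta$.

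By Proposition~\ref{free}(2), $\delta'^p$ is not a zero divisor on $\Sb/\delta^p\Sb$. For $\phi=s/\delta^p\in L$ we have $\delta'^ps\in\delta^p\Sb$. Therefore $s\in\delta^p\Sb$ and $\phi\in\Sb$.
\end{proof}

\begin{thm}\label{main}
Assume $(*_k)$. There are isomorphisms of graded $\LL$--modules
$$\WW(\lambda)\cong \T_n\otimes_{\Lambda_n}\Ng_\lambda,\qquad W(\lambda)\cong \T_n\otimes_{\Lambda_n}\Nl_\lambda .$$
\end{thm}

\begin{proof}
Consider a graded quotient of $\MM(\lambda)$, or a graded submodule of $\MM(\lambda)^\vee$, on which $\lie s$ acts locally finitely. Its $\lie t$--weights lie in a translate of a pointed cone. They are also stable under $-1$, by the action of the Weyl group of $\lie s$. So the module is finite--dimensional in each degree. Consequently $\WW(\lambda)^\vee$ is the submodule of all $\lie s$--finite vectors in $\MM(\lambda)^\vee$. Lemmas~\ref{dual} and \ref{poles} now give
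\begin{equation}\label{inv}
\WW(\lambda)^\vee\cong(\Sb_n)_\lambda^{\lie n^+(A)},\qquad W(\lambda)^\vee\cong(\Sb_n)_\lambda^{\lie n^+(A)+\lie t\otimes\m}.
\end{equation}

The graded dual of $\PP_n$ is $(E^{\otimes n}\otimes(\C^k)^{\otimes n})^{S_n}$. An element of this space annihilates $Q\,\PP_{n-2}$ if and only if it is killed by $h_{12}\otimes\id$. By symmetry it is then killed by every $h_{ij}\otimes\id$. Hence
$$\Sb_n^\vee\cong\bigl(\T_n\otimes(\C^k)^{\otimes n}\bigr)^{S_n}\cong\T_n\otimes_{\Lambda_n}P,$$
where $\LL$ acts on the first factor and $\lie{gl}_k(A)$ on the second. Dualising \eqref{inv} turns invariants into coinvariants. These commute with $\T_n\otimes_{\Lambda_n}-$, and the theorem follows.
\end{proof}

\begin{rem}\label{typeA}
The same argument applies to $\lie{gl}_N\otimes A$ with $N\geq2k$. One takes $E=A^N$, $\LL'=\lie{gl}_{N-k}\otimes A$, $\lie s=\lie{sl}_N$ and $Q=0$, and the weights are bounded because they lie in the convex hull of $S_N\lambda$. The global and the local Weyl module are therefore
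$$\bigl((\C^N)^{\otimes n}\otimes\Ng_\lambda\bigr)_{S_n}\qquad\text{and}\qquad\bigl((\C^N)^{\otimes n}\otimes\Nl_\lambda\bigr)_{S_n}.$$
For $N\geq n$ we recover $\Ng_\lambda$ and $\Nl_\lambda$ as their weight spaces of weight $(1^n)$. For $k=1$ this is the result of \cite{FL04}.
\end{rem}

\subsection{A character formula}
We write $\ch M(g,q)=\sum_sq^s\operatorname{tr}(g\mid M[s])$ for $g\in S$.

\begin{thm}\label{char}
Assume $\dim V_0\geq2^{d+1}\rho+4$. Then
$$\sum_{n\geq0}\ch\WW(n\omega_1)(g,q)\,z^n=\prod_{s\geq0}\frac{(1-z^2q^s)^{\dim A^\eps[s]}}{\det\bigl(1-zq^sg\mid E[s]\bigr)} .$$
\end{thm}

\begin{proof}
For $k=1$ we have $\lie n^+=0$, so $\WW(n\omega_1)\cong\Sb_n^\vee$ by \eqref{inv}. The series $h(F,F)$ has its terms in $A^\eps$, and $h(ae_1+f_1,ae_1+f_1)=2a$ for $a\in A^\eps$. Thus $Q\cong(A^\eps)^\vee$, with trivial action of $S$. By Proposition~\ref{free}(1) and complete reducibility, $\PP\cong\Sym(Q)\otimes\Sb$ as bigraded $S$--modules. Comparing characters gives the formula.
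\end{proof}

\section{Comparison of twisted and untwisted Weyl modules}\label{s5}
\subsection{Decomposition of traceless tensors}
In this subsection we assume that $E$ is a free $A$--module. By Chevalley's theorem this holds if $\Gamma$ is generated by reflections.

We have $E=(V_0\otimes A)\oplus(V_0^\perp\otimes R)^\Gamma$. So $E=A\otimes Y$ for a graded space $Y=V_0\oplus Y_+$, where $Y_+$ lies in positive degrees and $S$ acts trivially on it. The rank of $E$ is $\dim V$, hence $\dim Y=\dim V$. The constant term $h^0$ of $h$ is a form on $Y$ with radical $Y_+$.

Let $H_r\subseteq Y^{\otimes r}$ be the common kernel of all contractions with $h^0$. We write
$$H_r=\bigoplus_{\mu\vdash r}S^\mu\otimes H_\mu,$$
where the $S^\mu$ are the Specht modules. Let $I$ be the kernel of the map $A\otimes A\to A$, $a\otimes b\mapsto a\bar b$. For $n=2j+r$ put $G_j=(S_2\wr S_j)\times S_r$. We let $G_j$ act on $(A\otimes A)^{\otimes j}\otimes A^{\otimes r}$ by permutations, with each of the $j$ transpositions $(2i-1,2i)$ multiplied by $\eps$.

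\begin{lem}\label{dec}
If $\dim V_0\geq2n$, there is an isomorphism of graded $\Lambda_n$--modules, compatible with $S$,
$$\T_n\cong\bigoplus_{2j+r=n}\Ind_{G_j}^{S_n}\bigl(I^{\otimes j}\otimes A^{\otimes r}\otimes H_r\bigr).$$
Moreover, for $|\mu|\le n$ we have $\ch H_\mu=\chi_\mu(\ch Y)$, where $\chi_\mu$ is a symmetric function depending only on $\mu$ and $\eps$.
\end{lem}

\begin{proof}
For $x,y\in Y$ put
$$\tilde h(x,y)=\tfrac12\bigl(h(x,y)\otimes1+1\otimes\overline{h(x,y)}\bigr)\in A\otimes A .$$
This element reduces to $h(x,y)$ modulo $I$, and $\tilde h(y,x)$ is $\eps$ times its flip. On $E^{\otimes n}=A^{\otimes n}\otimes Y^{\otimes n}$ we obtain $A^{\otimes n}$--linear contractions $\tilde h_{ab}$ with values in $A^{\otimes n}\otimes Y^{\otimes(n-2)}$. Let $I_{ab}\subset A^{\otimes n}$ be the ideal generated by $I$ in the factors $a,b$. Then $x\in\T_n$ if and only if $\tilde h_{ab}x\in I_{ab}\otimes Y^{\otimes(n-2)}$ for all $a<b$.

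Choose graded projections $p_r:Y^{\otimes r}\to H_r$ commuting with $S_r\times S$. The maps $p_r\tilde h_{12}\tilde h_{34}\cdots\tilde h_{2j-1,2j}$ are $G_j$--equivariant, so they induce a map
$$\Psi_n:E^{\otimes n}\longrightarrow\bigoplus_{2j+r=n}\Ind_{G_j}^{S_n}\bigl(A^{\otimes n}\otimes H_r\bigr).$$
Its components are indexed by the partial matchings $\pi$ of $\{1,\dots,n\}$. The component for $\pi$ contracts the pairs of $\pi$ and then applies $p_r$.

We claim that $\Psi_n$ is bijective. It is a graded map of free $A^{\otimes n}$--modules, so it is enough to consider its reduction $\Psi_n^0$ modulo the augmentation ideal, in which $\tilde h$ becomes $h^0$. Given $0\neq x\in Y^{\otimes n}$, choose a maximal $\pi$ for which the contraction of $x$ along $\pi$ is non--zero. That contraction lies in $H_r$, so $\Psi_n^0x\neq0$.

It remains to compare dimensions. For $\dim V_0\geq2m$, the ring $\C[V_0^m]$ is the tensor product of the harmonic polynomials and of the polynomial ring on the basic quadratic invariants (see \cite{HTW05}). The multilinear part of this statement says that the source and the target of $\Psi_m^0$ have the same dimension if $Y=V_0$ and $m\le n$. The general case follows by decomposing $Y^{\otimes n}$ and each $H_r$ according to the positions of the factors $Y_+$. This proves the claim.

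Now fix $a<b$ and apply the isomorphism $\Psi_{n-2}$ to $\tilde h_{ab}x$, in the remaining factors. We see that $\tilde h_{ab}x\in I_{ab}\otimes Y^{\otimes(n-2)}$ if and only if, for every $\pi$ containing $\{a,b\}$, the $\pi$--component of $\Psi_nx$ has coefficients in $I_{ab}$. Since $I_{12}\cap\dots\cap I_{2j-1,2j}=I^{\otimes j}\otimes A^{\otimes r}$, the first statement follows.

The isomorphisms $\Psi_m^0$, $m\le n$, express the characters of the Schur functors of $Y$ through the $\ch H_\mu$. The transition matrix is unitriangular and independent of $Y$. Inverting it gives the second statement.
\end{proof}

For $\Gamma=1$, the space $H_\mu$ is Weyl's irreducible module $V(\mu)$ of traceless tensors for the isometry group of $V$. Hence $\chi_\mu$ is the universal orthogonal or symplectic character, and for every $\Gamma$ we have
\begin{equation}\label{dimH}
\dim H_\mu=\dim V(\mu).
\end{equation}
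For $\mu\vdash r=n-2j$ we define the graded space
$$K_{\lambda\mu}=\Bigl(\bigl(I^{\otimes j}\otimes A^{\otimes r}\otimes S^\mu\bigr)\otimes_{A^{\otimes n}}\Nl_\lambda\Bigr)_{G_j}.$$
It does not depend on $V$. Theorem~\ref{main} and Lemma~\ref{dec} give at once:

\begin{thm}\label{stable}
Assume that $E$ is free, $(*_k)$ holds and $\dim V_0\geq2|\lambda|$. Then, as graded $S$--modules,
$$W(\lambda)\cong\bigoplus_\mu K_{\lambda\mu}\otimes H_\mu .$$
\end{thm}

\subsection{Fundamental Weyl modules}
Let $T^\eps$ be the $\eps$--eigenspace of $\sigma$ on $T=\m/\m^2$.

\begin{cor}\label{fund}
If $E$ is free and $(*_k)$ holds, then
$$W(\omega_k)\cong\bigoplus_{0\le j\le k/2}\Sym^j(T^\eps)\otimes H_{(1^{k-2j})}.$$
\end{cor}

\begin{proof}
In type $A$ the weight $\omega_k$ is minuscule, so its local Weyl module is an evaluation module. By Remark~\ref{typeA}, $\Nl_{\omega_k}$ is the sign representation in degree zero. The elements $a\otimes1-1\otimes\bar a$ identify the space of minimal generators of $I$ with $T$, and the flip acts on it by $-\sigma$. After twisting by $\eps$ and by the sign, each transposition $(2i-1,2i)$ acts by $\eps\sigma$. Permutations of the pairs are even. So $K_{\omega_k,\mu}$ is $\Sym^j(T^\eps)$ if $\mu=(1^{k-2j})$, and it is zero otherwise.
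\end{proof}

In the range $(*_k)$ this is a common generalisation of the lists in \cite{FK13} ($d=1$) and \cite{CFK10} (no twist).

\subsection{Independence of the support}
Let $\sigma=1$ and write $W^{\mathrm{un}}(\lambda)$ for the local Weyl module attached to the same $V$ and $d$ and to the trivial group. For $A=R$ the space $K_{\lambda\mu}$ is graded by the degree in each variable separately. We denote its Hilbert series by $k_{\lambda\mu}(q_1,\dots,q_d)$. By Theorem~\ref{stable} it is the graded multiplicity of $V(\mu)$ in $W^{\mathrm{un}}(\lambda)$ for large $\dim V$.

\begin{thm}\label{support}
Let $\sigma=1$.
\begin{enumerate}
\item Let $\Gamma$ be a reflection group with degrees $m_1,\dots,m_d$. If $(*_k)$ holds and $\dim V_0\geq2|\lambda|$, then
$$\ch W(\lambda)=\sum_\mu k_{\lambda\mu}(q^{m_1},\dots,q^{m_d})\,\chi_\mu(\ch Y),\qquad \dim W(\lambda)=\dim W^{\mathrm{un}}(\lambda).$$
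\item Let $\eps=1$ and assume $(*_2)$. If $\dim W(\omega_i)=\dim W^{\mathrm{un}}(\omega_i)$ for $i=1,2$, then $\Gamma$ is a reflection group.
\end{enumerate}
\end{thm}

\begin{proof}
In (1), $A$ is a polynomial ring on generators of degrees $m_1,\dots,m_d$. The construction of $K_{\lambda\mu}$ uses only the algebra $A$, so its Hilbert series is $k_{\lambda\mu}(q^{m_1},\dots,q^{m_d})$. Now apply Theorem~\ref{stable} to $\Gamma$ and to the trivial group, and use \eqref{dimH}.

In (2), Theorem~\ref{main} gives $W(\omega_1)\cong E/\m E$. So $E$ is a module of rank $\dim V$ over the domain $A$ with $\dim V$ generators, and it is free. Corollary~\ref{fund} and \eqref{dimH} give
$$\dim W(\omega_2)-\dim W^{\mathrm{un}}(\omega_2)=\dim\m/\m^2-d .$$
Hence $A$ is a polynomial ring, and $\Gamma$ is a reflection group by the Shephard--Todd theorem.
\end{proof}

\subsection{Two variables}
Let $d=2$ and $\sigma=1$. For $A=\C[x,y]$ the module $\Nl_{(n)}$ is the ring of diagonal coinvariants. By \cite{Ha02} its Frobenius series is $\nabla e_n$. It is also the space of sections of the Procesi bundle on the punctual Hilbert scheme $Z_n$, which is an irreducible variety. This determines the first two layers of the orthogonal local Weyl modules.

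\begin{prop}
Let $\eps=1$. Then
$$k_{(n),\mu}(q,t)=\begin{cases}\langle\nabla e_n,s_\mu\rangle&\text{if }|\mu|=n,\\ \langle\nabla e_n,((q+t)e_2-qt\,h_2)s_\mu\rangle&\text{if }|\mu|=n-2.\end{cases}$$
\end{prop}

\begin{proof}
The first case is the definition. Let $D^\pm$ be the eigenspaces of the transposition $(12)$ on $D=\Nl_{(n)}$. By the Koszul resolution of $I$, the $S_2$--coinvariants of $I\otimes_{A\otimes A}D$ form the cokernel of
$$D^+\to D^-\oplus D^-,\qquad f\mapsto\bigl((y_2-y_1)f,\,(x_1-x_2)f\bigr).$$
So it suffices to show that $x_1-x_2$ is injective on $D^+$. On the dense open subset of $Z_n$ where $x$ generates the quotient ring, the fibres of the Procesi bundle are the coinvariant algebra in $x_1,\dots,x_n$. This algebra is free over its $(12)$--invariants with basis $1,\,x_1-x_2$. An invariant section killed by $x_1-x_2$ therefore vanishes on a dense set, and so it is zero.
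\end{proof}

We do not have such a formula for all layers.

\subsection{Summary of the results}
We spell out Theorem~\ref{char} for the basic families. Here $c$ runs over $\N^d$, $|c|=\sum c_i$, and the twist changes the sign of $t_1$. The generating series $\sum_n\ch\WW(n\omega_1)z^n$ is as follows.

$\bullet$ For $\lie{so}_N\otimes R$ with $N\geq2^{d+1}+4$:
$$\prod_{c}\frac{1-z^2q^{|c|}}{\det(1-zq^{|c|}g\mid V)} .$$

$\bullet$ For type $D^{(2)}_{l+1}$ with $2l+1\geq2^{d+1}+4$:
$$\prod_{c_1\text{ even}}\frac{1-z^2q^{|c|}}{(1-zq^{|c|+1})\det(1-zq^{|c|}g\mid V_0)} .$$

$\bullet$ For type $A^{(2)}_{N-1}$ with $N\geq2^{d+2}+4$:
$$\prod_{c_1\equiv N-1\ (2)}(1-z^2q^{|c|})\ \prod_c\frac{1}{\det(1-zq^{|c|}g\mid V)} .$$

\section{Proofs for the isotropy equations}\label{s6}
We construct a monomial order for which the isotropy equations have leading monomials in pairwise disjoint variables.

\begin{proof}[Proof of Proposition~\ref{free}]
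Let $\mathcal I$ be the set of triples $\tau=(a,b,r)$ with $a\le b\le k$ and $r\le\rho$, where for $a=b$ we require $\bar b_r=\eps b_r$. For $c\in\N^d$ let $q_{\tau,c}$ be the coefficient of $b_r\theta^c$ in $h(F_a,F_b)$. By the symmetry of $h$ these elements span $Q$.

We have $|\mathcal I|\le\rho k(k+1)/2$. By $(*_k)$ we can choose, for each $\tau\in\mathcal I$ and $\eta\in\{0,1\}^d$, a hyperbolic pair $x_{\tau\eta},y_{\tau\eta}\in V_0$ with $(x_{\tau\eta},y_{\tau\eta})=1$, such that these pairs are orthogonal to each other and to $e_i,f_i$ for $i\le2k$. Extend all these vectors to a basis of $V_0$ by a basis of their orthogonal complement. Together with the basis $\{b_r\theta^c\}$ of $A$ and a homogeneous basis of $(V_0^\perp\otimes R)^\Gamma$, this fixes the variables of $\PP$.

For $\tau=(a,b,r)$ we single out the variables
\begin{align*}
u_{\tau,\eta,c}&=\text{the coefficient of }x_{\tau\eta}\otimes b_r\theta^c\text{ in }F_a,\\
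v_{\tau,\eta,c}&=\text{the coefficient of }y_{\tau\eta}\otimes\theta^c\text{ in }F_b .
\end{align*}
All other variables are called \emph{ordinary}; they include the generators of $C$. If we set the ordinary variables to zero, $q_{\tau,c}$ becomes
\begin{equation}\label{lead}
(1+\delta_{a,b})\sum_{\eta}\ \sum_{c'+c''=c}u_{\tau,\eta,c'}\,v_{\tau,\eta,c''}.
\end{equation}

Give $u_{\tau,\eta,c}$ the weight $\|2c+\eta\|^2$, give $v_{\tau,\eta,c}$ the weight $\|2c-\eta\|^2$, and give the ordinary variables the weight zero. Here $\|\cdot\|$ is the Euclidean norm. We call a monomial larger than another if it has fewer ordinary factors. If these numbers agree, the monomial of smaller total weight is the larger one. Remaining ties are broken lexicographically. This total order is compatible with multiplication.

For a term of \eqref{lead} the vectors $2c'+\eta$ and $2c''-\eta$ add up to $2c$. So its weight is at least $2\|c\|^2$, with equality only if both vectors are equal to $c$. Exactly one term has this property. Hence the leading monomial of $q_{\tau,c}$ is
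$$u_{\tau,\eta,(c-\eta)/2}\ v_{\tau,\eta,(c+\eta)/2},\qquad\text{where }\eta\equiv c\pmod2 .$$
Each of the two factors determines $(\tau,c)$, so different equations have leading monomials in disjoint variables.

Call a monomial \emph{standard} if it is divisible by none of these leading monomials. Every monomial is uniquely a product of a standard monomial and of leading monomials. Thus the elements $M\prod q_{\tau,c}^{\,n_{\tau,c}}$, with $M$ standard, have distinct leading monomials, and every monomial occurs among them. They are bihomogeneous, and each bigraded component of $\PP$ is finite--dimensional. So they form a basis of $\PP$, which proves (1).

It follows that the standard monomials form a basis of $\Sb$. Whether a monomial is standard does not depend on its ordinary factors. So $\Sb$ is free over the polynomial ring in the ordinary variables, and in particular over $C$. This proves (2).
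\end{proof}

\begin{rem}
For $k=1$ the standard monomials of degree $n$ form a basis of $\WW(n\omega_1)^\vee$.
\end{rem}

\begin{rem}
The bound in Proposition~\ref{free} has to be exponential in $d$. Take $\LL=\lie{so}_N\otimes R$ and $k=1$. The $\binom{2m-1+d}{d}$ equations of degree less than $2m$ lie in the ideal generated by the $N\binom{m-1+d}{d}$ variables of degree less than $m$. If $N<2^d$ and $m$ is large, they cannot form a regular sequence, so part (1) fails.
\end{rem}

\end{document}
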